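\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{\indent \bf Remark}[section]

\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\her}{{\sf H}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Id}{{\bf I}}
\newcommand{\Am}{{\bf A}}
\newcommand{\Qm}{{\bf Q}}
\newcommand{\Sm}{{\bf S}}
\newcommand{\Xm}{{\bf X}}
\newcommand{\Hh}{\widehat{\bf H}}
\newcommand{\hv}{{\bf h}}
\newcommand{\hh}{\widehat{\bf h}}
\newcommand{\htl}{\widetilde{\bf h}}
\newcommand{\ev}{{\bf e}}
\newcommand{\xv}{{\bf x}}
\newcommand{\cv}{{\bf c}}
\newcommand{\nv}{{\bf n}}
\newcommand{\dv}{\boldsymbol{\delta}}
\newcommand{\Gm}{\boldsymbol{\Gamma}}
\newcommand{\bfb}{\beta_{\rm fb}}

\begin{document}

\title{Multiuser MIMO Capacity with Imperfect Channel State
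Information, to Within a Vanishing Gap per User}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the block-fading MIMO broadcast channel with $K$ users, when the
transmitter knows each channel vector up to a white Gaussian error. The usual
lower bound on its capacity treats the error as additional noise. We prove
that this bound is tight to within a vanishing amount per user: at any fixed
SNR, the capacity region lies within total distance $O(K^{2/3})$, up to a
logarithmic factor, of the region achieved by dirty-paper coding on the
estimated channel. The converse holds for all codes, for any distribution of
the estimates, for any quality of estimation, and for every coherence time.
Its main ingredient is an entropy inequality for Gaussian random linear maps,
proved by optimal transport, whose error term does not involve the dimension.
As an application, we obtain in closed form the large-system capacity per
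antenna of the downlink with pilot training and either analog feedback or
random vector quantization. The high-SNR rate gaps that Caire, Jindal,
Kobayashi and Ravindran found for zero-forcing turn out to be the exact loss
of capacity in this limit.
\end{abstract}

\section{Introduction}

A base station (BS) with $M$ antennas can serve many single-antenna user
terminals (UTs) at once. When the BS has perfect channel state information
(CSIT), the capacity region is known and is achieved by dirty-paper coding
(DPC) \cite{CS,VJG,WSS}.

In practice the BS has only an estimate, obtained from training and feedback.
Almost all analyses of such systems count the estimation error as noise, in
the manner of \cite{Medard,HH}. This gives achievable rates for zero-forcing
\cite{Jindal,CJKR}, for its regularized version in large systems
\cite{Wagner}, and for DPC \cite{Dana}. In particular, Caire, Jindal,
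Kobayashi and Ravindran \cite{CJKR} expressed the loss of zero-forcing in
terms of the resources spent on training and feedback. They also pointed out
that converse results were largely missing.

A converse is needed because the error is not really noise. A UT can learn its
own error vector, and that vector stays fixed for a whole frame. The
disturbance it causes is therefore a known linear function of the codeword,
and a code may try to give it structure. Rate splitting makes part of it
decodable \cite{Clerckx}. When the channel has finitely many possible values,
interference alignment confines it to a fraction of the signal space
\cite{GJW}.

The main converse results concern the pre-log factor. Lapidoth, Shamai and
Wigger \cite{LSW} showed that it is reduced by any fixed error, and Davoodi
and Jafar \cite{DJ} determined it. These bounds leave an $o(\log {\rm SNR})$
term undetermined, so they do not give the capacity at a given SNR, nor the
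constant rate gaps of \cite{CJKR}. They also require the fading coefficients at
different times to have a joint density, which excludes frames longer than
one symbol; see \cite{DJ2}. To our knowledge, no matching converse at finite
SNR was available, even per user in the limit of a large system.

\subsection{Contributions of this work}

We prove such a converse for the block-fading model of \cite{CJKR}.
\begin{itemize}
\item We show that the capacity region is within total distance
$O(K^{2/3})$, up to logarithms, of the region obtained by treating the error
as noise (Theorem \ref{thm:upper}). The bound is explicit and does not depend
on the frame length. Thus, with many users, no form of rate splitting or
alignment improves the rate per user.
\item We prove a lower bound on the entropy of a Gaussian random projection
of an arbitrary codebook (Lemma \ref{lem:key}). It says that the projection
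is nearly Gaussian noise unless observing it changes the conditional
covariance of the codeword.
\item We find the limiting capacity per antenna, at every SNR, with downlink
training and analog or digital feedback (Theorems \ref{thm:analog} and
\ref{thm:digital}).
\end{itemize}

Several ingredients have a history. That random projections of
high-dimensional data are nearly Gaussian is classical \cite{DF}, and Reeves
\cite{Reeves} gives conditional versions in relative entropy. Those results
concern a number of output coordinates that is small compared with $M$. Here
one vector in $\CC^M$ is reused for a whole frame, and a frame is typically
longer than $M$, because training alone takes $M$ symbols. We use optimal
transport instead. Pairing the Monge--Amp\`ere equation with the
arithmetic--geometric mean inequality is a standard device, and its use here
is closest to that of Serre \cite{Serre}. Revealing a few observations until
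further ones make little difference is the ``pinning'' idea of
\cite{Montanari,RT}; see also \cite{EM}. Passing from relative entropy to
mutual information through a Wasserstein coupling follows Polyanskiy and Wu
\cite{PW}.

Section \ref{sec:model} defines the model and Section \ref{sec:bounds} states
the capacity bounds. Section \ref{sec:awgn} applies them to training and
feedback, and Section \ref{sec:concl} lists what remains open. The longer
proofs are in the appendices. Logarithms are natural unless indicated.

\section{System Model} \label{sec:model}

\subsection{Channel and state information}

The BS has $M$ antennas and there are $K$ UTs. UT $k$ receives
\begin{equation} \label{eq:model}
y_k = \hv_k^\her \xv + z_k, \qquad \hv_k = \hh_k + \sigma_k \ev_k ,
\end{equation}
where $z_k \sim \CN(0,1)$ is white noise. The channel is constant over frames
of $T$ data symbols and is i.i.d.\ from frame to frame. In each frame the BS
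has side information $\Omega$, which determines the estimate
$\Hh = [\hh_1,\ldots,\hh_K]$. The law of $\Hh$ is arbitrary, subject to
$\EE \log(1+|\hh_k|^2) < \infty$. The errors $\ev_k \sim \CN(0,\Id_M)$ are
independent of each other and of $\Omega$, and the $\sigma_k \geq 0$ are
constants.

A code spans $n$ symbols, an integer number of frames. We write $\Omega$ and
$\ev_k$ also for the sequences over these frames. The messages
$W = (W_1,\ldots,W_K)$ are independent and uniform. The codeword
$\Xm \in \CC^{M \times n}$ is a function of $(W,\Omega)$ and satisfies
$\EE\|\Xm\|_F^2 \leq nP$. UT $k$ decodes $W_k$ from its output
$Y_k \in \CC^n$, knowing $\Omega$ and $\ev_k$. Any further channel information
at the UT would be useless, so our converse covers every assumption on
receiver knowledge.

For weights $\mu \in [0,1]^K$, let $C(\mu)$ be the supremum of
$\sum_k \mu_k R_k$ over achievable rate vectors, in nats per data symbol. The
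sum capacity $C_{\rm sum}$ corresponds to $\mu = (1,\ldots,1)$.

\subsection{Treating the error as noise}

For a fixed matrix $\Hh$ and $p \geq 0$, consider the non-fading Gaussian
broadcast channel with channel vectors $\hh_k$, power $p$, and noise variance
$1 + \sigma_k^2 p$ at UT $k$. Let $f_\mu(\Hh,p)$ be its weighted sum capacity,
and put
\begin{equation} \label{eq:C0}
C_0(\mu) = \sup \; \EE \big[ f_\mu(\Hh,p) \big].
\end{equation}
The supremum is over random powers $p \geq 0$, jointly distributed with $\Hh$,
with $\EE[p] \leq P$.

We use the following known facts. Under a total power constraint, the
capacity region of a Gaussian MIMO broadcast channel is achieved by DPC
\cite{WSS}. It equals the capacity region of the dual multiple-access channel
with the same total power \cite{VJG}. In particular, if all $\sigma_k$ equal
$\sigma$ and all weights equal one, then
\begin{equation} \label{eq:dual}
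f_\mu(\Hh,p) = \max \Big\{ \log\det\big(\Id + \Hh {\bf D} \Hh^\her\big) :
{\bf D} \succeq 0 \text{ diagonal},\;
\tr {\bf D} \leq \frac{p}{1+\sigma^2 p} \Big\}.
\end{equation}

\section{Capacity Bounds} \label{sec:bounds}

\subsection{Lower Bound}

The following bound is essentially that of Dana, Sharif and Hassibi
\cite{Dana}.

\begin{thm} \label{thm:lower}
For all $M$, $K$, $T$, $P$ and $\mu$, we have $C(\mu) \geq C_0(\mu)$.
\end{thm}
{\bf Proof:} By interleaving $T$ codes we may take $T = 1$. In state
$(\Hh,p)$, use the Gaussian streams and DPC auxiliary variables $U_k$ that
attain $f_\mu(\Hh,p)$. Given the state, UT $k$ achieves the rate
$h(U_k | \text{earlier streams}) - h(U_k | y_k)$. The second entropy is at
most that of a Gaussian variable whose variance is the linear MMSE, which
depends only on second moments. The term $\sigma_k \ev_k^\her \xv + z_k$ is
uncorrelated with all streams and has variance at most $1 + \sigma_k^2 p$.
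Hence each rate is at least its value in the Gaussian channel.
\hfill $\square$

The decoders in this scheme do not use $\ev_k$. The usual multiplexing over
quantized states \cite{GV} lets the BS work with the current $\Hh$ only.

\subsection{Upper Bounds}

Let $\sigma = \max_k \sigma_k > 0$ and define
\begin{equation} \label{eq:params}
\lambda = \log(1+2\sigma^2P), \quad
\Lambda = \lambda + \log(1+2P) + \max_k \EE\log(1+|\hh_k|^2), \quad
\epsilon = \Big(\frac{2\lambda\Lambda}{K}\Big)^{1/3}.
\end{equation}
Our main result is the following.

\begin{thm} \label{thm:upper}
For all $M$, $K$, $T$, $P$, every law of $\Hh$, and all $\mu \in [0,1]^K$,
\begin{equation} \label{eq:main}
C(\mu) \leq C_0(\mu) + K(3\epsilon + \epsilon^2).
\end{equation}
\end{thm}
{\bf Proof:} See Appendix \ref{app:upper}. \hfill $\square$

Since $\mu$ is arbitrary, any achievable rate vector can be moved into the
region of Theorem \ref{thm:lower} by lowering its entries by a total of at
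most $K(3\epsilon+\epsilon^2)$. For channel coefficients of bounded variance
and fixed $P$, we have $\Lambda = O(\log M)$. The gap per user is then
$O\big((\log M / K)^{1/3}\big)$, uniformly in $T$.

\begin{remark}
Some remainder is necessary. If $K$ and the $\sigma_k > 0$ are fixed, $C_0$
stays bounded as $P \to \infty$, while serving a single UT gives a rate that
grows like $\log P$. Theorem \ref{thm:upper} says that gains of this kind do
not add up over the users. \hfill $\lozenge$
\end{remark}

The proof rests on an inequality that we state for real vectors.

\begin{lemma} \label{lem:key}
Let $\xi = (\xi_1,\ldots,\xi_m)$ be a random tuple of vectors in $\RR^d$
taking finitely many values. Let $g \sim \mathcal N(0,\Id_m)$ and
$z \sim \mathcal N(0,a\Id_d)$, $a>0$, with $\xi$, $g$, $z$ independent. Put
\[
N = \sum_{i=1}^m g_i \xi_i + z, \qquad
\Qm = a\Id + \sum_i \Cov(\xi_i), \qquad
\Qm' = a\Id + \sum_i \Cov(\xi_i \,|\, g, N).
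\]
Then
\begin{equation} \label{eq:key}
h(N|g) \geq \frac12 \log\det(2\pi e\, \Qm)
- \big( \log\det \Qm - \EE \log\det \Qm' \big).
\end{equation}
\end{lemma}
{\bf Proof:} See Appendix \ref{app:key}. \hfill $\square$

The first term in (\ref{eq:key}) is the entropy of Gaussian noise of
covariance $\Qm$. The second is the amount by which one observation lowers the
log-determinant of the conditional covariance. No constant depending on $d$ or
$m$ appears.

In our problem this log-determinant has a range of only $n\lambda$, so few UTs
can lower it by much. We reveal the signals of those UTs to everyone. For each
remaining UT, Lemma \ref{lem:key} then shows that the disturbance
$\sigma_k\ev_k^\her\Xm$ acts like independent Gaussian noise. What is left is
a Gaussian broadcast channel with perfect CSIT.

Quantized feedback does not produce exactly Gaussian errors. The next result
allows for this.

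\begin{thm} \label{thm:robust}
Suppose instead that $\hv_k = \hh_k + \sigma_k\ev_k + \dv_k$, where $\Omega$
and the $\ev_k$ are as before and $\EE|\dv_k|^2 \leq \eta$. The vectors
$\dv_k$ may depend arbitrarily on $\Omega$ and on the errors in the same
frame, and UT $k$ also knows $\dv_k$. Then
\begin{equation}
C(\mu) \leq C_0(\mu) + K(3\epsilon+\epsilon^2) + 3(K^2\eta P)^{1/3}.
\end{equation}
\end{thm}
{\bf Proof:} See Appendix \ref{app:robust}. \hfill $\square$

\section{Channel State Feedback over an AWGN Channel} \label{sec:awgn}

We now specialize to the system of \cite[Sec.~IV]{CJKR}, with
$\hv_k \sim \CN(0,\Id_M)$ independent across UTs. The BS sends $\beta_1$
pilots per antenna. From them UT $k$ forms the MMSE estimate $\htl_k$, whose
error has variance $\sigma_1^2 = 1/(1+\beta_1P)$ per coefficient. It reports
this estimate over an AWGN link of SNR $P$, using $\bfb \geq 1$ symbols per
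coefficient. We leave the data phase unrestricted. As in \cite{CJKR}, rates
are counted per data symbol.

Let $M \to \infty$ with $K/M \to \kappa \in (0,\infty)$ and $P$ fixed. The
frame length $T$ may depend on $M$ in any way. For an $M \times K$ matrix
${\bf G}$ with i.i.d.\ $\CN(0,1)$ entries, define
\[
\mathcal V(\kappa,s) = \lim_{M \to \infty} \frac1M\,
\EE\log\det\Big(\Id + \frac{s}{K}{\bf G}{\bf G}^\her\Big).
\]
This limit has a closed form \cite{VS,TV}. For example,
\begin{equation} \label{eq:V1}
\mathcal V(1,s) = 2\log\frac{1+\sqrt{1+4s}}{2}
- \frac{(\sqrt{1+4s}-1)^2}{4s}.
\end{equation}
With perfect CSIT, the limiting capacity per antenna is $\mathcal V(\kappa,P)$
\cite{HV,TV}.

\subsection{Analog feedback}

Each UT sends a scaled copy of its pilot observation, and $\hh_k$ is the MMSE
estimate at the BS. This gives the model (\ref{eq:model}) with
$\hh_k \sim \CN(0,(1-\sigma^2)\Id)$ and $\sigma_k = \sigma$, where
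\cite{CJKR}
\begin{equation} \label{eq:sigAF}
1-\sigma^2 = (1-\sigma_1^2)\Big(1 - \frac{1}{1+\bfb P}\Big).
\end{equation}

\begin{thm} \label{thm:analog}
With analog feedback and $\sigma^2$ given by (\ref{eq:sigAF}),
\begin{equation} \label{eq:limit}
\lim_{M\to\infty} \frac{C_{\rm sum}}{M}
= \mathcal V\Big(\kappa, \frac{(1-\sigma^2)P}{1+\sigma^2P}\Big).
\end{equation}
\end{thm}
{\bf Proof:} See Appendix \ref{app:analog}. \hfill $\square$

The proof does not use the particular value of $\sigma^2$. It therefore also
covers time-division duplexing with orthogonal uplink pilots.

\subsection{Digital feedback}

Now each UT uses random vector quantization with $B = \lfloor bM \rfloor$
bits, $b>0$. Its codebook consists of $2^B$ independent uniform unit vectors.
The codebook is drawn afresh for each UT and frame, and is known to the BS.
The UT selects the codeword $\cv_k$ that maximizes $|\cv_k^\her \htl_k|$, and
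the index reaches the BS without error. As in Section \ref{sec:model}, the UTs
know the CSIT.

\begin{thm} \label{thm:digital}
With digital feedback, (\ref{eq:limit}) holds with
\begin{equation} \label{eq:sigDF}
1-\sigma^2 = (1-\sigma_1^2)(1-2^{-b}).
\end{equation}
\end{thm}
{\bf Proof:} See Appendix \ref{app:digital}. \hfill $\square$

\subsection{Comparison between analog and digital feedback}

A feedback link operating at capacity gives $2^{-b} = (1+P)^{-\bfb}$. Compare
(\ref{eq:sigAF}) with (\ref{eq:sigDF}). For $\bfb = 1$ the two systems have
the same limiting capacity. For $\bfb > 1$ the digital one has strictly larger
limiting capacity at every SNR, since $(1+P)^{\bfb} > 1+\bfb P$.

For example, take $K = M$, $P = 10$ dB and $\beta_1 = 1$. The limiting
capacity per user is $1.60$ bits for $\bfb = 1$. For $\bfb = 2$ it is $1.77$
bits with analog feedback and $1.95$ bits with digital feedback. With perfect
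CSIT it is $2.72$ bits.

By (\ref{eq:V1}), $\mathcal V(1,s) = \log s - 1 + o(1)$ for large $s$. Hence,
if we let first $K = M \to \infty$ and then $P \to \infty$, the loss of
capacity per user tends to
\begin{equation} \label{eq:gaps}
\log\Big(1 + \frac1{\beta_1} + \frac1{\bfb}\Big) \;\; \text{(analog)},
\qquad
\log\Big(1 + \frac1{\beta_1}\Big) \;\; \text{(digital, } \bfb>1).
\end{equation}
These are the limits of the upper bounds in \cite{CJKR} on the loss of
zero-forcing relative to ideal zero-forcing. Thus the same expressions give
the exact loss of the best code relative to the ideal capacity.

\section{Conclusions} \label{sec:concl}

For a downlink with many users and white Gaussian estimation errors, treating
the error as noise achieves the capacity region up to a vanishing rate per
user. This holds at every SNR and for every frame length, and it gives the
large-system capacity with pilot training and analog or digital feedback.

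The result has limits. The gap per user decays only as $K^{-1/3}$, so the
explicit bound is loose for small systems, and we do not know the best
exponent. We have not treated spatially correlated errors, nor optimized over
all quantizers of a given rate. Finally, the BS in our model never learns the
errors. Delayed feedback on a correlated fading process reveals them later,
which permits retrospective schemes \cite{MAT}, and our converse does not
cover that case.

\appendices

\section{Proof of Lemma \ref{lem:key}} \label{app:key}

We use two results on optimal transport between positive densities with finite
second moments.

(i) There is a convex function $u$, unique up to a constant, whose gradient
maps the first density $q$ to the second density $\gamma$. This map maximizes
the expected inner product among all couplings, and
$q = \gamma(\nabla u)\det\nabla^2u$ almost everywhere
\cite[Thms.~2.12 and 4.8]{Villani}.

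(ii) If $-\nabla^2\log q \preceq \alpha_1\Id$ and
$-\nabla^2\log\gamma \succeq \alpha_2\Id$, then $\nabla u$ is
$\sqrt{\alpha_1/\alpha_2}$-Lipschitz. This is Caffarelli's contraction theorem
\cite{Caffarelli}, in the form stated in \cite{CP}.

Centering the $\xi_i$ changes none of the terms in (\ref{eq:key}), so assume
$\EE\xi_i = 0$. For fixed $g$, write $N_g = \sum_i g_i\xi_i + z$ and let $q_g$
be its density. Since $q_g$ is a finite mixture of translates of
$\mathcal N(0,a\Id)$, it is smooth and positive, and
$-\nabla^2\log q_g \preceq \Id/a$. Let $w \sim \mathcal N(0,\Qm^{-1})$. Let
$\nabla u_g$ be the map in (i) from $N_g$ to $w$, with $u_g(0) = 0$. By (ii),
$\nabla u_g$ is $(1/a)$-Lipschitz. Also $\EE\nabla u_g(N_g) = 0$, so
$\nabla u_g(0)$ is locally bounded in $g$. By Arzel\`a--Ascoli and uniqueness,
$u_g$ depends continuously on $g$, uniformly on compact sets. With $u^*$
denoting the convex conjugate, define
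\[
\Phi(g) = \EE\langle N_g, \nabla u_g(N_g)\rangle
= \EE u_g(N_g) + \EE u_g^*(w).
\]
This is the maximum of $\EE\langle \sum_i g_i\xi_i + z, w\rangle$ over all
couplings of $(\xi,z)$ with $w$. Hence $\Phi$ is convex and Lipschitz on
$\RR^m$.

{\em Step 1: Second derivatives of $\Phi$.}
Fix a point $g$ at which $\Phi$ has a second-order Taylor expansion. By
Alexandrov's theorem almost every point is of this kind. Fix $i$, and let
$g(s)$ be $g$ with $s$ added to its $i$th coordinate. Write $N = N_g$,
$q = q_g$, $u = u_g$, and
\[
v(y) = \EE[\xi_i | N = y], \qquad \Sm_i(y) = \Cov(\xi_i | N = y).
\]
Both functions are smooth and bounded. We claim that
\begin{equation} \label{eq:second}
\partial_i\Phi(g) = \EE\langle\xi_i,\nabla u(N)\rangle, \qquad
\partial_i^2\Phi(g) \geq \EE\tr\big(\Sm_i(N)\nabla^2u(N)\big).
\end{equation}
Since $\nabla u(N)$ has the law of $w$, Fenchel's inequality gives
\[
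\EE u_{g(s)}(N+sv(N)) + \EE u_{g(s)}^*(w)
\geq \EE\langle N+sv(N),\nabla u(N)\rangle
= \Phi(g) + s\,\EE\langle\xi_i,\nabla u(N)\rangle.
\]
Subtracting this from
$\Phi(g(s)) = \EE u_{g(s)}(N+s\xi_i) + \EE u_{g(s)}^*(w)$, we get
\begin{equation} \label{eq:jensen}
\Phi(g(s)) - \Phi(g) - s\,\EE\langle\xi_i,\nabla u(N)\rangle
\geq \int q(y)\, j_s[u_{g(s)}](y)\, dy,
\end{equation}
where $j_s[\phi](y) = \EE[\phi(y+s\xi_i)|N=y] - \phi(y+sv(y))$. For convex
$\phi$, Jensen's inequality gives $j_s[\phi] \geq 0$. This proves the first
part of (\ref{eq:second}).

Let $\chi$ be smooth and compactly supported, with $0\leq\chi\leq1$. For small
$s$, the map $y\mapsto y+sv(y)$ is a diffeomorphism on a ball containing the
support of $\chi$. Changing variables in each term of $j_s$, we can write
\[
\int \chi\, q\, j_s[\phi]\, dy = \int \phi(y)\, k_s(y)\, dy
\]
for every continuous $\phi$. Here $k_s(y)$ is smooth in $(s,y)$ and supported
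in a fixed ball. For smooth $\phi$, Taylor's formula shows that the left side
is $\frac{s^2}{2}\int\chi q\tr(\Sm_i\nabla^2\phi)\,dy + O(s^3)$. Therefore
$k_s$ and $\partial_s k_s$ vanish at $s = 0$, and
\[
2k_s/s^2 \;\to\; \sum_{l,l'}\partial_l\partial_{l'}
\big(\chi\, q\,(\Sm_i)_{ll'}\big)
\]
uniformly as $s \to 0$. The right side of (\ref{eq:jensen}) is at least
$\int u_{g(s)}k_s\,dy$, and $u_{g(s)}\to u$ uniformly on compact sets. Divide
by $s^2/2$, let $s\to0$, and integrate by parts twice. This gives
$\partial_i^2\Phi(g) \geq \int\chi q\tr(\Sm_i\nabla^2u)\,dy$. Letting
$\chi\uparrow1$ proves (\ref{eq:second}).

{\em Step 2: The Jacobian.}
By (\ref{eq:second}) and Gaussian integration by parts in $z$,
\[
\Phi(g) - \langle g,\nabla\Phi(g)\rangle
= \EE\langle z,\nabla u(N)\rangle = a\,\EE\tr\nabla^2u(N).
\]
Add the inequalities in (\ref{eq:second}) over $i$, and note that
$\Qm' = a\Id+\sum_i\Sm_i(N)$. For positive definite matrices,
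$\tr(\Am\Am') \geq d + \log\det\Am + \log\det\Am'$. The Jacobian equation in
(i) gives $\EE\log\det\nabla^2u(N) = h(w) - h(N_g)$. Thus, for almost every
$g$,
\begin{align}
\Delta\Phi(g) - \langle g,\nabla\Phi(g)\rangle + \Phi(g)
&\geq \EE\big[\tr(\Qm'\nabla^2u(N)) \,\big|\, g\big] \nonumber\\
&\geq d + \EE[\log\det\Qm' \,|\, g] + h(w) - h(N_g). \label{eq:pointwise}
\end{align}

{\em Step 3: Averaging over $g$.}
The pointwise Laplacian of a convex function is at most its distributional
Laplacian. Gaussian integration by parts therefore gives
$\EE\Delta\Phi(g) \leq \EE\langle g,\nabla\Phi(g)\rangle$. Since
$\EE[NN^{\sf T}] = \Qm$ when $g$ is random,
\[
\EE\Phi(g) \leq \tfrac12\EE[N^{\sf T}\Qm^{-1}N] + \tfrac12\EE[w^{\sf T}\Qm w]
= d.
\]
So the left side of (\ref{eq:pointwise}) has mean at most $d$, and
$h(N|g) \geq h(w) + \EE\log\det\Qm'$. Substituting
$h(w) = \frac d2\log(2\pi e) - \frac12\log\det\Qm$ gives (\ref{eq:key}).
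\hfill $\square$

\section{Proof of Theorem \ref{thm:upper}} \label{app:upper}

We first give two auxiliary lemmas.

\begin{lemma} \label{lem:cont}
Let $W$ take finitely many values and let $\Theta$ be any side information.
Let $Y = A+N$ and $Y^*$ be random vectors in $\CC^n$ such that
\[
\EE|N|^2\leq n, \qquad \EE|Y-Y^*|^2\leq D_1, \qquad
h(N|A,W,\Theta)\geq n\log(\pi e)-D_2 .
\]
Then $I(W;Y|\Theta) \leq I(W;Y^*|\Theta) + 2\sqrt{nD_1} + D_2$.
\end{lemma}
{\bf Proof:} Let $N'\sim\CN(0,\theta\Id)$ be independent of everything else.
Then
\begin{align*}
I(W;Y|\Theta) - I(W;Y+N'|\Theta)
&\leq I(W;N'|Y+N',\Theta) \leq I(N';N+N'|A,W,\Theta) \\
&= h(N+N'|A,W,\Theta) - h(N|A,W,\Theta) \leq n\theta + D_2 .
\end{align*}
Also, $Y+N'$ is the sum of $Y^*$ and $Y-Y^*+N'$. Hence
\[
I(W;Y+N'|\Theta) - I(W;Y^*|\Theta) \leq h(Y-Y^*+N') - h(N') \leq D_1/\theta .
\]
Add the two bounds and optimize $\theta$. \hfill $\square$

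\begin{lemma} \label{lem:parallel}
Consider $n$ parallel non-fading Gaussian broadcast channels with
single-antenna receivers and independent noises. Let $f_i(p)$ be the
$\mu$-weighted sum capacity of channel $i$ at power $p$. Let
$W_1,\ldots,W_K$ take finitely many values, with any joint law. Let the inputs
$\xv_i$ be functions of them, with $\EE|\xv_i|^2 = p_i$. If $Y_k$ collects the
$n$ outputs of receiver $k$, then
\[
\sum_k\mu_k\big[I(W_k;Y_k) - I(W_k;W_1,\ldots,W_{k-1})\big]
\leq \sum_i f_i(p_i).
\]
\end{lemma}
{\bf Proof:} Regard the $n$ channels as one vector channel. Successive
Gelfand--Pinsker coding with auxiliary variables $W_1,\ldots,W_K$, a corner of
Marton's region \cite{EGK}, achieves the positive parts of the bracketed terms
with powers $p_i$. It remains to bound the weighted sum of achievable rates.

Discard the receivers of weight zero, and the channels with $p_i = 0$ or
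$f_i\equiv0$. Each remaining $f_i$ is concave and strictly increasing, so it
has a supergradient $\nu_i>0$ at $p_i$. Relax the power constraints to the
single constraint $\sum_i\nu_i\EE|\xv_i|^2\leq\sum_i\nu_ip_i$. After
rescaling the inputs this is a total power constraint, so by \cite{WSS,VJG}
the capacity region is that of the dual multiple-access channel. That channel
also consists of $n$ parallel components. By Fischer's determinant inequality,
independent inputs on the components maximize each of its rate constraints.
The weighted sum rate is therefore at most the maximum of $\sum_if_i(p_i')$
subject to $\sum_i\nu_ip_i'\leq\sum_i\nu_ip_i$. By the choice of the $\nu_i$,
this maximum is $\sum_if_i(p_i)$. \hfill $\square$

Fix a code. Let $V_\emptyset$ be any side information that includes $\Omega$
and is such that the errors and noises are independent of $(W,V_\emptyset)$.
We prove that
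\begin{equation} \label{eq:oneshot}
\sum_k\mu_kH(W_k) \leq nC_0(\mu) + nK(3\epsilon+\epsilon^2)
+ I(W;V_\emptyset) + \sum_kE_k,
\end{equation}
where $E_k = H(W_k|Y_k,\ev_k,V_\emptyset)$. The theorem follows by taking
$V_\emptyset = \Omega$, since then $I(W;V_\emptyset) = 0$ and $E_k = o(n)$ by
Fano's inequality.

Split the noise of UT $k$ into independent parts $Z_k'$ and $Z_k''$, each
$\CN(0,\frac12\Id_n)$. Then $Y_k = S_k+N_k$, where
\[
S_k = \hh_k^\her\Xm + Z_k', \qquad N_k = \sigma_k\ev_k^\her\Xm + Z_k''.
\]
The products are taken frame by frame and are regarded as vectors in $\CC^n$.
For a set $J$ of UTs, let
\[
V_J = \big(V_\emptyset,\,(W_j,S_j,\ev_j,N_j)_{j\in J}\big).
\]

{\em Step 1: A monotone potential.}
Let $X_{\ell,m}\in\CC^T$ be the signal of antenna $m$ in frame $\ell$. For any
side information $F$, let $\Gm(F)$ be the $n\times n$ block-diagonal matrix
whose $\ell$th block is $\sum_m\Cov(X_{\ell,m}|F)$. Define
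\[
\Psi(F) = \EE\log\det\big(\Id+2\sigma^2\Gm(F)\big), \qquad
\Psi_k(F) = \EE\log\det\big(\Id+2\sigma_k^2\Gm(F)\big).
\]
By Jensen's inequality, $0\leq\Psi(F)\leq n\lambda$.

If $F'$ includes $F$, then $\EE[\Gm(F')|F]\preceq\Gm(F)$. Hence
$\EE\tr\phi(\Gm(F'))\leq\EE\tr\phi(\Gm(F))$ for every nondecreasing concave
function $\phi$ on $[0,\infty)$. Both $\log(1+2\sigma_k^2x)$ and
$\log(1+2\sigma^2x)-\log(1+2\sigma_k^2x)$ are such functions. Therefore
\begin{equation} \label{eq:mono}
0 \leq \Psi_k(F)-\Psi_k(F') \leq \Psi(F)-\Psi(F').
\end{equation}

{\em Step 2: Choice of the revealed users.}
Start with $J = \emptyset$. While there is a UT whose addition to $J$ lowers
$\Psi(V_J)$ by more than $n\epsilon^2/2$, add it. The procedure stops with
$|J|\leq2\lambda/\epsilon^2 = K\epsilon/\Lambda$. Put $V = V_J$. Then
\begin{equation} \label{eq:pinned}
\Psi(V) - \Psi(V_{J\cup\{k\}}) \leq n\epsilon^2/2 \qquad\text{for all } k.
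\end{equation}
The Gaussian entropy bound, the inequality
$1+2xy\leq(1+x)(1+2y)$ for $x,y \geq 0$, and Jensen's inequality give
$I(\Xm;S_j,N_j|\ev_j,V_\emptyset)\leq n\Lambda$. The triples
$(S_j,\ev_j,N_j)$ are independent given $(\Xm,V_\emptyset)$. Moreover $W_j$
has entropy at most $E_j$ given its own triple and $V_\emptyset$. Hence
\begin{equation} \label{eq:cost}
I(W;V) \leq I(W;V_\emptyset) + nK\epsilon + \sum_{j\in J}E_j .
\end{equation}

{\em Step 3: The disturbance is nearly Gaussian.}
Fix $k\notin J$ and let $F = (V,W_k,S_k)$. The pair $(\ev_k,Z_k'')$ is
independent of $(\Xm,F)$, and $\Xm$ takes finitely many values given $F$. Note
that $(F,\ev_k,N_k) = V_{J\cup\{k\}}$.

Apply Lemma \ref{lem:key} conditionally on $F$, with $d = 2n$ and $a = 1/4$.
Let $g$ list the real and imaginary parts of $\sqrt2\,\overline{\ev}_k$ over
all frames. The vectors $\xi_i$ are $\sigma_kX_{\ell,m}/\sqrt2$ and
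$\sqrt{-1}\,\sigma_kX_{\ell,m}/\sqrt2$, placed in frame $\ell$. Then $\Qm$ is
one half of the real representation of the Hermitian matrix
$\frac12\Id+\sigma_k^2\Gm(F)$. The same holds for $\Qm'$ with
$V_{J\cup\{k\}}$ in place of $F$. The real representation squares the
determinant, so
\begin{equation} \label{eq:complex}
h(N_k|\ev_k,F) \geq n\log(\pi e/2) + 2\Psi_k(V_{J\cup\{k\}}) - \Psi_k(F).
\end{equation}
Let $\widehat\Xm = \EE[\Xm|V]$ and $\Qm_k = \frac12\Id+\sigma_k^2\Gm(V)$, and
put
\[
\overline N = \Qm_k^{-1/2}\big(N_k - \sigma_k\ev_k^\her\widehat\Xm\big).
\]
The entries of $\ev_k$ are uncorrelated across antennas and frames, so
$\EE[\overline N\,\overline N^\her|V] = \Id$. Consequently the average
relative entropy between the law of $\overline N$ given $(\ev_k,F)$ and
$\CN(0,\Id)$ is
\begin{align*}
D &= n\log(\pi e) - h(\overline N|\ev_k,F) \\
&\leq \Psi_k(V) + \Psi_k(F) - 2\Psi_k(V_{J\cup\{k\}})
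\;\leq\; 2\big[\Psi(V)-\Psi(V_{J\cup\{k\}})\big] \;\leq\; n\epsilon^2 .
\end{align*}
Here we used (\ref{eq:complex}), (\ref{eq:mono}) and (\ref{eq:pinned}), in
that order.

Talagrand's inequality \cite{Talagrand} states that the squared Wasserstein
distance from $\CN(0,\Id)$ is at most the relative entropy. Applying it
conditionally on $(\ev_k,F)$, we obtain $N^*\sim\CN(0,\Id)$, independent of
$(\ev_k,F)$, with $\EE|\overline N-N^*|^2\leq D$.

Now use Lemma \ref{lem:cont} with $\Theta = (V,\ev_k)$,
$A = \Qm_k^{-1/2}S_k$, $N = \overline N$, $Y^* = A+N^*$ and $D_1 = D_2 = D$.
Given $\Theta$, the vector $A+\overline N$ is an invertible affine function of
$Y_k$. Also $\ev_k$ is independent of $(W_k,V,Y^*)$. We conclude that
\[
I(W_k;Y_k|V,\ev_k) \leq I(W_k;Y_k^*|V) + n(2\epsilon+\epsilon^2),
\]
where
\begin{equation} \label{eq:gaussBC}
Y_k^* = \hh_k^\her(\Xm-\widehat\Xm) + Z_k^*, \qquad
Z_k^*\sim\CN\big(0,\Id+\sigma_k^2\Gm(V)\big) \text{ given } (W,V).
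\end{equation}
Since $H(W_k|V) = H(W_k|V,\ev_k)$, it follows that
\begin{equation} \label{eq:user}
H(W_k|V) \leq I(W_k;Y_k^*|V) + n(2\epsilon+\epsilon^2) + E_k,
\qquad k\notin J.
\end{equation}
For $k\in J$, define $Y_k^*$ by (\ref{eq:gaussBC}) as well. Then
$H(W_k|V) = 0$, so (\ref{eq:user}) holds without its last two terms.

{\em Step 4: The Gaussian channel.}
Fix the value of $V$. In each frame, apply to the time axis a unitary matrix
that diagonalizes the corresponding block of $\Gm(V)$. The matrix $\Hh$ is
constant in the frame, so (\ref{eq:gaussBC}) becomes $n$ parallel Gaussian
broadcast channels. Let $p_i$ be the $i$th eigenvalue of $\Gm(V)$ and let
$\Hh_i$ be the estimate in its frame. Channel $i$ has matrix $\Hh_i$, input
power exactly $p_i$, and noise variance $1+\sigma_k^2p_i$ at UT $k$. Apply
Lemma \ref{lem:parallel} and average over $V$:
\begin{equation} \label{eq:gaussbound}
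\sum_k\mu_k\big[I(W_k;Y_k^*|V) - I(W_k;W_1,\ldots,W_{k-1}|V)\big]
\leq \sum_{i=1}^n\EE f_\mu(\Hh_i,p_i) \leq nC_0(\mu).
\end{equation}
The last inequality holds because each $\Hh_i$ has the law of $\Hh$ and
$\sum_i\EE p_i\leq nP$. For a uniformly random index $i$, the pair
$(\Hh_i,p_i)$ is thus admissible in (\ref{eq:C0}).

Finally, the messages are independent, so
\[
H(W_k) = I(W_k;V|W_1,\ldots,W_{k-1}) - I(W_k;W_1,\ldots,W_{k-1}|V)
+ H(W_k|V).
\]
The first terms on the right are nonnegative and sum to $I(W;V)$. Multiply by
$\mu_k\leq1$, sum over $k$, and use (\ref{eq:user}), (\ref{eq:gaussbound}) and
(\ref{eq:cost}). This gives (\ref{eq:oneshot}). \hfill $\square$

\section{Proof of Theorem \ref{thm:robust}} \label{app:robust}

Let $Y_k$ be the output of the channel (\ref{eq:model}), so that the actual
output is $Y_k+\dv_k^\her\Xm$. For $r>0$, let
\[
{\bf U} = \Xm+{\bf Z}_0/\sqrt r, \qquad V_\emptyset = (\Omega,{\bf U}),
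\]
where ${\bf Z}_0$ has independent $\CN(0,1)$ entries. Then
$I(W;V_\emptyset)\leq nrP$.

Given $\Theta = (V_\emptyset,\ev_k,\dv_k)$, UT $k$ can subtract
$\dv_k^\her{\bf U}$ from its output. The result is
$Y = Y_k-\dv_k^\her{\bf Z}_0/\sqrt r$, and $\EE|Y-Y_k|^2\leq n\eta/r$. Apply
Lemma \ref{lem:cont} with $N$ equal to the receiver noise, $Y^* = Y_k$ and
$D_2 = 0$. Together with Fano's inequality, this gives
\[
H(W_k|Y_k,\Theta) \leq 2n\sqrt{\eta/r} + o(n).
\]
The left side equals $E_k$, because $\dv_k$ is independent of
$(W,Y_k,{\bf U})$ given $(\Omega,\ev_k)$. Substituting in (\ref{eq:oneshot})
yields the bound (\ref{eq:main}) with the additional term
$rP+2K\sqrt{\eta/r}$. Its infimum over $r$ is $3(K^2\eta P)^{1/3}$.
\hfill $\square$

\section{Proof of Theorem \ref{thm:analog}} \label{app:analog}

Here $\Lambda = O(\log M)$, so $\epsilon\to0$. By Theorems \ref{thm:lower} and
\ref{thm:upper}, it suffices to show that $C_0/M$, with unit weights,
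converges to the right side of (\ref{eq:limit}). We show this when the columns
of $\Hh$ are independent and are either $\CN(0,(1-\sigma^2)\Id)$ or uniform on
the sphere of radius $\sqrt{M(1-\sigma^2)}$. The second case is used in
Appendix \ref{app:digital}.

Let $\rho_0 = P/(1+\sigma^2P)$ and $\Am = \Id+(\rho_0/K)\Hh\Hh^\her$. In both
cases the Mar\v{c}enko--Pastur law shows that $\frac1M\EE\log\det\Am$ tends to
$\mathcal V(\kappa,(1-\sigma^2)\rho_0)$ \cite{TV}. Taking $p = P$ and
${\bf D} = (\rho_0/K)\Id$ in (\ref{eq:dual}) gives
$C_0\geq\EE\log\det\Am$.

For the other direction, let $p$ be admissible and put
$\rho = p/(1+\sigma^2p)$. Then $\rho\leq\sigma^{-2}$, and
$\EE\rho\leq\rho_0$ by concavity. Let $a_k = \hh_k^\her\Am^{-1}\hh_k$, and let
$\bar a$ be their common mean. The log-determinant in (\ref{eq:dual}) is
concave in ${\bf D}$, so it lies below its tangent plane at $(\rho_0/K)\Id$.
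Therefore
\[
f_\mu(\Hh,p) \leq \log\det\Am + \rho\max_ka_k - \frac{\rho_0}{K}\sum_ka_k,
\]
and taking expectations,
\[
C_0 \leq \EE\log\det\Am + \sigma^{-2}\,\EE\max_k|a_k-\bar a| .
\]

It remains to show that the last term is $o(M)$. Let $\Am_k$ be $\Am$ with the
contribution of column $k$ removed. Then $a_k = t_k/(1+\rho_0t_k/K)$, a
$1$-Lipschitz function of $t_k = \hh_k^\her\Am_k^{-1}\hh_k$. The matrix
$\Am_k^{-1}$ is independent of $\hh_k$ and has norm at most one. By
concentration of quadratic forms, $t_k-(1-\sigma^2)\tr\Am_k^{-1}$ has
subexponential tails on the scale $\sqrt M$. Next,
$|\tr\Am_k^{-1}-\tr\Am^{-1}|\leq1$, so the Efron--Stein inequality gives
${\rm Var}(\tr\Am^{-1})\leq K$. Hence
$\EE\max_k|a_k-\bar a| = O(\sqrt M\log M)$. \hfill $\square$

\section{Proof of Theorem \ref{thm:digital}} \label{app:digital}

We drop the index $k$. Write $\hv = \htl+\nv$, where
$\htl\sim\CN(0,(1-\sigma_1^2)\Id)$ and $\nv\sim\CN(0,\sigma_1^2\Id)$ are
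independent. Let $t = \cv^\her\htl$, and let $\varphi$ be the angle between
$\cv$ and $\htl$, so that $|t| = |\htl|\cos\varphi$. This angle is independent
of $|\htl|$ and satisfies \cite{Jindal}
\[
\Pr(\sin^2\varphi>x) = (1-x^{M-1})^{2^B}, \qquad 0\leq x\leq1 .
\]
It follows that $\cos^2\varphi\to1-2^{-b}$ in probability and that
$\EE[\cos^{-2}\varphi]\to(1-2^{-b})^{-1}$. Put
$\alpha = \sqrt{M(1-\sigma^2)}$, with $\sigma^2$ as in (\ref{eq:sigDF}). Then
\begin{equation} \label{eq:t}
\EE|t|/\alpha\to1, \qquad \alpha^2\,\EE|t|^{-2}\to1 .
\end{equation}

{\em Achievability.}
The BS uses only the selected codewords and transmits with power $P$. The UT
multiplies its output by $\alpha/\bar t$ and obtains
\[
\alpha\,\cv^\her\xv
+ \frac{\alpha}{\bar t}\Big((\htl-t\cv+\nv)^\her\xv+z\Big).
\]
Given $\cv$ and $t$, the vector $\htl-t\cv$ is isotropic in the orthogonal
complement of $\cv$. So the second term is uncorrelated with all transmitted
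streams. Given the selected codewords, its variance is at most
\[
\alpha^2\,\EE|t|^{-2}\,(1+\sigma_1^2P)
+ \frac{\alpha^2P}{M-1}\,\EE\tan^2\varphi
\;\longrightarrow\; 1+\sigma_1^2P+(1-\sigma_1^2)2^{-b}P = 1+\sigma^2P .
\]
The proof of Theorem \ref{thm:lower} now applies with $\hh = \alpha\cv$, which
is uniform on a sphere. Appendix \ref{app:analog} evaluates the resulting
rate, and this gives the lower bound in (\ref{eq:limit}).

{\em Converse.}
Give the BS, in addition, the phase of $t$ rounded to a multiple $\theta$ of
$2\pi/M$. Let $\Omega$ consist of all codebooks, indices and rounded phases,
and put $\hh = \alpha e^{\sqrt{-1}\,\theta}\cv$. Let
$v = \sigma^2-\sigma_1^2 = (1-\sigma_1^2)2^{-b}$. By (\ref{eq:t}),
\[
\EE|\htl-\hh|^2 = M(1-\sigma_1^2)-\alpha^2+o(M) = Mv+o(M).
\]
The codebooks are independent of $\htl$, so
$I(\htl;\Omega)\leq B\log2+\log M$. This gives
$h(\htl|\Omega)\geq M\log(\pi ev)-\log M$. The average relative entropy
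between the law of $\htl$ given $\Omega$ and $\CN(\hh,v\Id)$ is therefore
\[
-h(\htl|\Omega)+M\log(\pi v)+\EE|\htl-\hh|^2/v = o(M).
\]
By Talagrand's inequality we can write $\htl = \hh+\sqrt v\,\ev'+\dv$, where
$\ev'\sim\CN(0,\Id)$ is independent of $\Omega$ and $\EE|\dv|^2 = o(M)$. We
construct these couplings independently across UTs and frames, and
independently of $\nv$. With $\sigma\ev = \sqrt v\,\ev'+\nv$, we get
$\hv = \hh+\sigma\ev+\dv$. The UT's own training observation is independent of
$(W,Y_k)$ given $(\Omega,\hv)$, so it does not help the decoder.

Theorem \ref{thm:robust} applies with $\eta = o(M)$ and gives
$C_{\rm sum}\leq C_0+o(M)$. The phases of the columns of $\Hh$ do not affect
(\ref{eq:dual}), so Appendix \ref{app:analog} completes the proof.
\hfill $\square$

\end{document}
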